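\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\El}{E_{\mathrm{low}}}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\intO}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\tw}{\tilde w}
\newcommand{\tg}{\tilde g}

\title[Westervelt--hyperbolic Pennes system with large amplitudes]{Global solutions of the Westervelt--hyperbolic Pennes system with large temperature and large pressure amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

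\begin{document}

\begin{abstract}
We study the Westervelt equation coupled to the Pennes bioheat equation with Cattaneo's law, on a bounded domain of dimension $d\le3$. Benabbas and Said-Houari obtained global solutions under assumptions that force both the pressure and the temperature to be uniformly small. We prove that, for data bounded in weaker norms than theirs, only the acoustic energy has to be small. The temperature may be arbitrarily large, and in three dimensions the pressure may come arbitrarily close to the value at which the equation degenerates. A second theorem gives global solutions for pressure data that are small in $H^s\times H^{s-1}$, where $s\in[1,2]$ and $s>d/2$, with a threshold that does not depend on any higher norm. Both results are uniform in the relaxation time. We also find the optimal decay rate of the pressure, and show that arbitrarily small smooth data can break down when $s=d/2$.
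\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
Let $\Omega\subset\R^d$, $d\in\{1,2,3\}$, be a bounded domain with $C^3$ boundary. The heating of tissue by intense ultrasound can be described by the Westervelt--Pennes--Cattaneo system
\begin{equation}\label{model}
\left\{\begin{aligned}
&p_{tt}-c^2(\bar\Theta)\Delta p-b\Delta p_t=K(\bar\Theta)(p^2)_{tt},\\
&m\bar\Theta_t+\nabla\cdot q+\ell(\bar\Theta-\Theta_{\rm a})=\sigma p_t^2,\\
&\tau q_t+q+\kappa\nabla\bar\Theta=0,
\end{aligned}\right.
\end{equation}
with $p=0$ and $\bar\Theta=\Theta_{\rm a}$ on $\partial\Omega$. The unknowns are the acoustic pressure $p$, the temperature $\bar\Theta$ and the heat flux $q$, and $\Theta_{\rm a}$ is the ambient temperature. The positive constants $b,m,\ell,\kappa,\sigma$ measure sound diffusivity, heat capacity, blood perfusion, heat conduction and acoustic absorption. The sound speed $c$ and the nonlinearity coefficient $K$ vary with the temperature. A relaxation time $\tau>0$ gives Cattaneo's law, and $\tau=0$ gives Fourier's law.

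There are two obstacles to global existence. The coefficient $1-2K(\bar\Theta)p$ of $p_{tt}$ may vanish. Moreover, for $\tau>0$ the temperature solves a wave equation, which has neither a smoothing effect nor a maximum principle.

\subsection{Related literature}
For constant $c$ and $K$, Kaltenbacher and Lasiecka \cite{KL} proved global existence and exponential decay for small data. Meyer and Wilke \cite{MW} treated data that are small in $W^{2,r}\times W^{2-2/r,r}$. They obtained every decay rate strictly below $\min\{b\lambda_1/2,c^2/b\}$, where $\lambda_1$ is the first Dirichlet eigenvalue. Recently, Boudjeriou and Winkler \cite{BW} lowered the smallness condition to first-order spaces $W^{1,r_1}\times W^{1,r_2}$, with suitable $r_1\ge r_2>2d$ and $r_2\ge4$. Their theorem holds in every dimension and includes the Kuznetsov equation. In all these results the pressure has small amplitude.

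For \eqref{model} with $\tau=0$, local and small global solutions were constructed by Nikoli\'c and Said-Houari \cite{NS1,NS2} and by Wilke \cite{W}. On bounded time intervals Wilke allows large temperatures, by linearizing around the temperature that evolves without sound. His global result concerns data near equilibrium. Global results for other thermoacoustic models can be found in \cite{BlW,MeW}.

For $\tau>0$, local well-posedness is due to Benabbas and Said-Houari \cite{BS0}. Their subsequent paper \cite{BS} is the closest to the present one. Write $p_j$ and $\Theta_j$ for the $j$th time derivatives of $p$ and $\bar\Theta-\Theta_{\rm a}$ at $t=0$. Under growth conditions on $c$, they prove global existence if
\begin{equation}\label{old}
\begin{aligned}
\|p_0\|_{H^3}^2+\|p_1\|_{H^2}^2+\|p_2\|_{H^1}^2+\|\Theta_0\|_{H^2}^2+\|\Theta_1\|_{H^1}^2&\le M_0,\\
\|p_0\|_{H^2}^2+\|p_1\|_{H^1}^2+\|p_2\|_{L^2}^2+\|\Theta_0\|_{H^1}^2+\|\Theta_1\|_{L^2}^2&\le \eta_0(M_0),
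\end{aligned}
\end{equation}
together with exponential decay at an unspecified rate. By Agmon's inequality, \eqref{old} makes both $p_0$ and $\Theta_0$ small in $L^\infty$.

\subsection{Main contributions}
We replace the second line of \eqref{old} by smallness of $\|\nabla p_0\|_{L^2}+\|p_1\|_{L^2}$ and a pointwise non-degeneracy condition. The threshold depends on the pressure data only through the non-degeneracy margin and norms of order at most one. No smallness of the temperature and no growth condition on $c$ is needed. For $d=3$ the pressure amplitude need not be small either, which to our knowledge is new even for constant $c$ and $K$. We also determine the best decay rate and, for $d=2,3$, the Sobolev exponent above which smallness of the pressure alone guarantees global existence.

The proof is built on the quantity $\zeta=bp_t+c^2(\bar\Theta)p$. Its constant-coefficient version is a familiar substitution for strongly damped waves and is used in \cite{BW}. We use $\zeta$ as Hoff \cite{H} and Huang, Li and Xin \cite{HLX} use the effective viscous flux for compressible flows with small energy and large oscillations: it is smoother than $p$, and it controls $p$ through an ordinary differential equation. The time weight $\min\{t,1\}$ also comes from \cite{H}. Interpolation between a small low norm and a bounded high norm follows \cite{BCL,BS}. The main new step is an $H^2$ bound for the hyperbolic temperature that does not involve the $H^2$ norm of the pressure. It rests on a splitting of the heat source and on the subtraction of an initial layer.

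\subsection{Outline of the presentation}
Section~\ref{sec:problem} reformulates \eqref{model} and states the local theory. The main theorems are in Section~\ref{sec:results} and the a priori estimates in Section~\ref{sec:energy}. Existence and decay are proved in Section~\ref{sec:global}. Section~\ref{sec:breakdown} contains the examples of breakdown.

\section{Statement of the problem}\label{sec:problem}

Let $A=-\Delta$ with Dirichlet boundary conditions. Put
\[
\Theta=\bar\Theta-\Theta_{\rm a},\qquad g=\nabla\cdot q,\qquad h(\Theta)=c^2(\bar\Theta),\qquad k(\Theta)=K(\bar\Theta).
\]
Throughout the paper we write
\[
v=p_t,\qquad w=p_{tt},\qquad a=1-2k(\Theta)p,\qquad h_0=h(0).
\]
Then \eqref{model} becomes
\begin{equation}\label{sys}
\left\{\begin{aligned}
&aw+bAv+h(\Theta)Ap=2k(\Theta)v^2,\\
&m\Theta_t+\ell\Theta+g=\sigma v^2,\qquad \tau g_t+g=\kappa A\Theta,\\
&(p,v,\Theta,\tau g)|_{t=0}=(p_0,p_1,\Theta_0,\tau g_0).
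\end{aligned}\right.
\end{equation}
Eliminating $g$ gives the hyperbolic Pennes equation studied in \cite{BS}, with $m\Theta_1=\sigma p_1^2-\ell\Theta_0-g_0$. For $\tau=0$ the datum $g_0$ plays no role, and we take it to be zero.

\textbf{Notation.} The eigenvalues of $A$ are $\lambda_1\le\lambda_2\le\cdots$, with orthonormal eigenfunctions $\varphi_j$. For $s\in\R$, $V^s$ is the Hilbert scale of $A$, with norm $|u|_s=\|A^{s/2}u\|_{L^2}$ and inner product $(\cdot,\cdot)_s$. The norm and inner product of $L^2$ are $\|\cdot\|$ and $(\cdot,\cdot)$. We also use
\[
\|u\|_X=\|u\|_{L^\infty}+\|\nabla u\|_{L^3},\qquad
\|u\|_{\MM(I)}^2=\sup_I|u|_1^2+\int_I\big(\|u_t\|^2+|u|_2^2\big)\,dt,
\]
where $X=L^\infty\cap W^{1,3}$ and $\MM(I)=H^1(I;L^2)\cap L^2(I;V^2)$. We abbreviate $L^2(0,T;V^1)$ to $L^2V^1$, $C([0,T];V^2)$ to $CV^2$, and so on. The argument $\Theta$ of $h,k,h',k'$ is often omitted. Constants, including those implied by $\lesssim$, may depend on $\Omega$, on the coefficients, on $\bar\tau$ and on the exponents $r,s$ below. They never depend on $\tau$.

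\begin{assumption}\label{A1}
The functions $h$ and $k$ belong to $C^2(\R)$, and $h>0$. The relaxation time lies in $[0,\bar\tau]$, where $\bar\tau>0$ is arbitrary but fixed.
\end{assumption}

\begin{assumption}\label{A2}
The data satisfy $(p_0,p_1,\Theta_0,g_0)\in V^2\times V^1\times V^2\times V^1$, and $a_0:=1-2k(\Theta_0)p_0>0$ on $\overline\Omega$.
\end{assumption}

Both assumptions are in force from now on. We call the data \emph{regular} if, in addition, $p_0\in H^3$, $p_1\in V^2$ and
\[
p_2:=a_0^{-1}\big(2k(\Theta_0)p_1^2-bAp_1-h(\Theta_0)Ap_0\big)\in V^1 .
\]
The data considered in \cite{BS} are regular.

\subsection{Local well-posedness}
A \emph{solution} on $[0,T]$ is a triple that satisfies \eqref{sys}, has $a>0$ on $[0,T]\times\overline\Omega$, and lies in the class
\[
p\in CV^2,\quad v\in\MM(0,T),\quad \Theta\in CV^2,\quad \Theta_t,\,g\in L^2V^1,\quad \tau g\in CV^1 .
\]
The local theorem of \cite{BS0} requires small pressure data, so we need the following one. It is proved in Section~\ref{sec:local}.

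\begin{theorem}\label{thm:local}
\textup{(i)} Problem \eqref{sys} has a unique solution on a maximal interval $[0,T^*)$. On compact subintervals it depends continuously on the data.

\textup{(ii)} Suppose that, on a bounded interval $I=[t_1,t_2)\subset[0,T^*)$,
\[
a\ge 1/R,\qquad \|p\|_{L^\infty}+\|\Theta\|_{L^\infty}\le R,\qquad \|v\|_{L^2(I;L^\infty)}\le R .
\]
Then $t_2<T^*$ and
\begin{equation}\label{cont}
\sup_I|p|_2+\|v\|_{\MM(I)}\le C(R,t_2-t_1)\big(|p(t_1)|_2+|v(t_1)|_1\big).
\end{equation}

\textup{(iii)} For regular data and $T<T^*$ we have $p,v\in CH^3$ and $w\in\MM(0,T)$, and
\begin{equation}\label{weq}
aw_t+bAw=\gamma w+f,\qquad \gamma=4kv-a_t,\qquad f=2k'\Theta_tv^2-hAv-h'\Theta_tAp .
\end{equation}
If moreover $\tau>0$, then $\Theta_t\in CV^1$ and $\Theta_{tt}\in CL^2$.
\end{theorem}

\section{Main results}\label{sec:results}

Let $\Theta^\circ$ be the temperature in the absence of sound, that is, the solution of the second line of \eqref{sys} with $v=0$ and data $(\Theta_0,g_0)$. Set
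\[
p^\circ(t,x)=p_0(x)\exp\Big(-\frac1b\int_0^th(\Theta^\circ(t',x))\,dt'\Big).
\]
Both functions are obtained from the data by solving linear equations.

\begin{theorem}[\textbf{Global existence for small acoustic energy}]\label{thm:main}
Let $r\in(6,\infty)$, $M>0$ and $\delta\in(0,1)$. There are $\eta_0=\eta_0(M,\delta)>0$ and $C=C(M,\delta)$ with the following property. Suppose that
\begin{gather}
\|p_0\|_{L^\infty}+\|\nabla p_0\|_{L^3}+|p_1|_1+\|p_1\|_{L^r}+|\Theta_0|_2+|g_0|_1\le M,\label{bounded}\\
1-2k(\Theta^\circ)p^\circ\ge\delta\quad\text{on }[0,\infty)\times\Omega,\label{nondeg}\\
\eta:=\|\nabla p_0\|+\|p_1\|\le\eta_0 .\label{small}
\end{gather}
Then $T^*=\infty$, and for all $t\ge0$
\[
a\ge\delta/4,\qquad \|p(t)-p^\circ(t)\|_{L^\infty}+\|\Theta(t)-\Theta^\circ(t)\|_{L^\infty}\le C\eta^{1/6}.
\]
\end{theorem}

If the pressure amplitude is small, the bounds on $p_1$ and on the temperature can be weakened further.

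\begin{theorem}[\textbf{Global existence without higher-order bounds}]\label{thm:Hs}
Let $s\in[1,2]$, $s>d/2$ and $M>0$. There is $\eta_1=\eta_1(M)>0$ such that $T^*=\infty$ and $a\ge1/2$ whenever
\[
|\Theta_0|_s+\sqrt\tau\,|g_0|_{s-1}\le M,\qquad |p_0|_s+|p_1|_{s-1}\le\eta_1 .
\]
\end{theorem}

\begin{theorem}[\textbf{Optimal decay rate}]\label{thm:decay}
Put
\[
\omega_0=\min\{b\lambda_1/2,\ h_0/b\},\qquad \nu_0=\min\{\ell/m,\ 1/\bar\tau\},\qquad \omega_1=\min\{\omega_0,\nu_0\}.
\]
The solutions of Theorems \ref{thm:main} and \ref{thm:Hs} satisfy
\begin{equation}\label{decay}
|p(t)|_2+|p_t(t)|_1\le Ce^{-\omega_0t}\big(|p_0|_2+|p_1|_1\big),
\end{equation}
with $C=C(M,\delta)$ and $C=C(M)$, respectively. This statement is false if $\omega_0$ is replaced by any larger number. Moreover, $|\Theta(t)|_2+\sqrt\tau|g(t)|_1\le C'e^{-\omega_1t}$, and for regular data
\begin{equation}\label{decay3}
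(1+t)^{-1}\|p(t)\|_{H^3}+|p_t(t)|_2+|p_{tt}(t)|_1\le C'e^{-\omega_0t}.
\end{equation}
The constant $C'$ depends on the data.
\end{theorem}

\begin{theorem}[\textbf{Breakdown}]\label{thm:break}
Let $h$ and $k$ be positive constants.

\textup{(i)} Let $d\in\{2,3\}$. There are $p_0,p_1\in C_c^\infty(\Omega)$, with $0\le 2kp_0<1$ and with $\|p_0\|_{H^{d/2}}+\|p_1\|_{H^{d/2}}$ arbitrarily small, for which $T^*<\infty$.

\textup{(ii)} If $p_0=0$ and $p_1=N\varphi_1$, with $\varphi_1>0$ and $N$ large, then $T^*\le1$.
\end{theorem}

\subsection{Discussion of the main results}
\begin{enumerate}
\item[1.] For $\eta_0(M_0)$ small, \eqref{old} implies the hypotheses of Theorem~\ref{thm:main}, with $\delta=1/2$, and those of Theorem~\ref{thm:Hs}. By Theorem~\ref{thm:local}(iii) the solution has the regularity asserted in \cite{BS}. Thus either theorem contains the existence result \cite[Theorem 3.1]{BS}, and \eqref{decay3} sharpens \cite[Theorem 3.2]{BS}.

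\item[2.] If $\Theta_0=g_0=0$, then \eqref{nondeg} says exactly that $a_0\ge\delta$. If $0\le k\le k_1$, as in \cite{BS}, then \eqref{nondeg} follows from the one-sided bound $2k_1p_0\le1-\delta$, whatever the thermal data. For example, let $d=3$, take any $\phi\in C_c^\infty(\R^3)$ with $2k_1\max\phi<1$, and put
\[
p_0(x)=\phi\big((x-x_0)/\lambda\big),\qquad p_1=0,\qquad x_0\in\Omega .
\]
Then $\|p_0\|_X$ does not depend on $\lambda$, while $\eta=O(\lambda^{1/2})$. For any fixed thermal data the solution is therefore global when $\lambda$ is small, although $\|p_0\|_{H^s}\to\infty$ for all $s>3/2$ if $\phi\ne0$. For $d\le2$, in contrast, \eqref{bounded} and \eqref{small} force $\|p_0\|_{L^\infty}$ to be small.

\item[3.] Smallness in the first-order spaces of \cite{BW} implies the conditions imposed on the pressure in \eqref{bounded}--\eqref{small}. So Theorem~\ref{thm:main} also weakens the smallness condition of \cite{BW} for the isothermal Westervelt equation with $d\le3$.

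\item[4.] Theorem~\ref{thm:break}(i) shows that Theorem~\ref{thm:Hs} fails at $s=d/2$ for $d=2,3$. It also shows that, for $d=3$, the threshold $\eta_0$ cannot be chosen independently of $\delta$. Part (ii) shows that \eqref{small} cannot be dropped. All our results use $b>0$; we do not address the case $b=0$ raised in \cite{BS}.
\end{enumerate}

\subsection{Some useful inequalities}
Agmon's inequality, the embedding $H^1\hookrightarrow L^6$ and interpolation give
\begin{equation}\label{interp}
\|u\|_X\lesssim|u|_1^{1/2}|u|_2^{1/2}\le\|u\|^{1/4}|u|_2^{3/4},\qquad
\|u\|_{L^3}\lesssim\|u\|^{1/2}|u|_1^{1/2}\le|u|_{-1}^{1/4}|u|_1^{3/4}.
\end{equation}
From H\"older's inequality, the same embedding and duality we get
\begin{equation}\label{prod}
\begin{gathered}
\|\phi u\|_{H^1}\lesssim\|\phi\|_X\|u\|_{H^1},\qquad
|\phi u|_2\lesssim\|\phi\|_X|u|_2+\|u\|_X|\phi|_2,\\
|\phi u|_{-1}\lesssim\|\phi\|_X|u|_{-1},\qquad
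|\phi u|_{-1}\lesssim\|\phi\|_{L^3}\|u\|,\qquad
|uA\phi|_{-1}\lesssim\|u\|_{H^1}\|\phi\|_X .
\end{gathered}
\end{equation}
For the last bound, write $(uA\phi,\psi)=(\nabla\phi,\nabla(u\psi))$ for $\psi\in V^1$. The space $X$ is an algebra, and $\|G(u)-G(0)\|_X\le C(\|u\|_{L^\infty})\|u\|_X$ for $G\in C^1(\R)$.

Now let $s\in[1,2]$ and $s>d/2$. Then $V^s=H^s\cap H^1_0$ with equivalent norms \cite{G}, so $V^s$ is an algebra. It embeds in $W^{1,r_0}$ for some $r_0\ge2$ with $r_0>d$. Multiplication by a function in $W^{1,r_0}$ is bounded on $V^0$ and on $V^1$. Duality and interpolation therefore yield
\begin{equation}\label{prods}
|\phi u|_{s-2}\lesssim\|\phi\|_{W^{1,r_0}}|u|_{s-2}.
\end{equation}

Finally, we use a theorem of Stein \cite[Ch.~III, \S2]{S}; see also \cite[Theorem 1.4.2]{D}. Let $L\ge0$ be the self-adjoint operator associated with a Dirichlet form on $L^2(\mu)$, and let $1<r<\infty$. Then $e^{-tL}$ extends to a holomorphic contraction semigroup on $L^r(\mu)$ in the sector $|\arg t|<\frac\pi2(1-|1-2/r|)$. By Cauchy's estimate,
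\begin{equation}\label{stein}
\|\partial_te^{-tL}u\|_{L^r(\mu)}\le C_r\,t^{-1}\|u\|_{L^r(\mu)},
\end{equation}
where $C_r$ depends only on $r$.

\section{Energy analysis}\label{sec:energy}

\subsection{Energy functionals}
The thermal energies are
\[
\cE_s[\Theta,g]=m|\Theta|_s^2+\frac\tau\kappa|g|_{s-1}^2 .
\]
With $\mu_0=b\lambda_1/2$, the acoustic energies and dissipation rates are
\[
E_s=\frac12|v|_{s-1}^2+\frac{h_0+\mu_0b}2|p|_s^2+\mu_0(v,p)_{s-1},\qquad
D_s=|p|_s^2+|v|_s^2+|w|_{s-2}^2 .
\]
Young's inequality shows that $E_s$ is equivalent to $|p|_s^2+|v|_{s-1}^2$.

For Theorem~\ref{thm:main} we set
\[
y=h(\Theta)p,\qquad \zeta=bv+y,\qquad \theta=\Theta-\Theta^\circ,\qquad \rho(t)=\min\{t,1\}.
\]
The pressure equation gives
\begin{equation}\label{zeta}
aw+A\zeta=\Gamma,\qquad a\zeta_t+bA\zeta=ay_t+b\Gamma,
\end{equation}
where
\[
\Gamma=2kv^2-2\nabla[h(\Theta)]\cdot\nabla p-p\,\Delta[h(\Theta)].
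\]
The quantity that will be shown to stay small is $\cN=\cN_1+\cN_2$, where
\[
\cN_1(T)=\sup_{0\le t\le T}e^{\nu t}\big(\|\theta\|_X+\rho^{1/3}\|\zeta\|_X\big),\qquad
\cN_2(T)=\|\theta_t\|_{L^2(0,T;L^3)}+\|\theta_t\|_{L^3(0,T;L^3)} .
\]

\begin{proposition}\label{prop}
Given $M$ and $\delta$, there are $\eps,\nu,C>0$ with the following property. Let the data be regular and satisfy \eqref{bounded}, \eqref{nondeg} and $\eta\le1$. If $T<T^*$ and $\cN(T)\le\eps$, then
\[
\cN_1(T)\le C\eta^{1/6},\qquad \cN_2(T)\le C\eta^{1/12}.
\]
\end{proposition}

We first prove three linear estimates. The proposition will then follow from Lemmas \ref{lem:low}--\ref{lem:high}.

\subsection{The bioheat equation}

\begin{lemma}\label{lem:heat}
Let $F_1\in L^1V^2\cap L^2V^1$ and $F_2\in L^2V^1$. For data $(\Theta_0,g_0)\in V^2\times V^1$, the system
\[
m\Theta_t+\ell\Theta+g=F_1,\qquad \tau g_t+g=\kappa A\Theta+F_2
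\]
has a unique solution with $\Theta\in CV^2$, $\Theta_t,g\in L^2V^1$ and $\tau g\in CV^1$. For $0\le s\le2$,
\begin{equation}\label{heatid}
\tfrac12\cE_s'+\ell|\Theta|_s^2+\kappa^{-1}|g|_{s-1}^2=(F_1,\Theta)_s+\kappa^{-1}(F_2,g)_{s-1}.
\end{equation}
If $F_2=0$, then, with constants independent of $T$,
\begin{gather}
\cE_s(t)^{1/2}\lesssim e^{-\nu_0t}\cE_s(0)^{1/2}+\int_0^te^{-\nu_0(t-t')}|F_1|_s\,dt',\label{heat1}\\
\|\Theta\|_{L^2V^s}+\|\Theta_t\|_{L^2V^{s-1}}\lesssim\cE_s(0)^{1/2}+\|F_1\|_{L^1V^s}+\|F_1\|_{L^2V^{s-1}},\label{heat2}\\
\|g(t)\|\le\|g_0\|+\kappa\sup_{[0,t]}|\Theta|_2 .\label{heat3}
\end{gather}
\end{lemma}

\begin{proof}
Expansion in the $\varphi_j$ reduces the system to uniquely solvable linear ordinary differential equations. For a finite sum of modes, take the $V^s$ product of the first equation with $\Theta$ and the $V^{s-1}$ product of the second with $g/\kappa$. The coupling terms cancel, which gives \eqref{heatid}. With $s=2$, this identity shows that the partial sums of $(\Theta,g,\tau g)$ are Cauchy in $CV^2\times L^2V^1\times CV^1$. Hence \eqref{heatid} passes to the limit, and the first equation gives $\Theta_t\in L^2V^1$.

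The dissipation in \eqref{heatid} is at least $\nu_0\cE_s$, and \eqref{heat1} follows. Integrating \eqref{heatid} bounds $\Theta$ in $L^2V^s$ and $g$ in $L^2V^{s-1}$, and the first equation then gives \eqref{heat2}. For \eqref{heat3}, solve the second equation for $g$.
\end{proof}

\subsection{The acoustic pressure equation}

\begin{lemma}\label{lem:par}
Let $a$ be any measurable function with $0<\alpha_1\le a\le\alpha_2$. Let $\gamma\in L^2L^3$, $F\in L^2L^2$ and $u_0\in V^1$. Then the problem $au_t+bAu=\gamma u+F$, $u(0)=u_0$, has a unique solution in $\MM(0,T)$, and
\[
\|u\|_{\MM(0,t)}^2\le C\Big(|u_0|_1^2+\int_0^t\|F\|^2\,dt'\Big),\qquad t\le T.
\]
The constant depends only on $\alpha_1$, $\alpha_2$ and an upper bound for $\|\gamma\|_{L^2L^3}$.
\end{lemma}

\begin{proof}
Testing with $u_t$ gives
\[
\alpha_1\|u_t\|^2+\frac b2\ddt|u|_1^2\le\big(C\|\gamma\|_{L^3}|u|_1+\|F\|\big)\|u_t\|.
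\]
The inequalities of Young and Gronwall bound $u$ in $L^\infty V^1$ and $u_t$ in $L^2L^2$. The equation then bounds $Au$ in $L^2L^2$. Existence follows by the method of continuity, starting from $(a,\gamma)=(1,0)$.
\end{proof}

\begin{lemma}\label{lem:wave}
Let $1\le s\le2$, $p\in CV^2$, $v=p_t\in\MM(0,T)$ and $w+bAv+h_0Ap=\cF$. Then there is $c_0>0$ such that
\[
E_s'+2c_0D_s\le C|\cF|_{s-2}^2 .
\]
\end{lemma}

\begin{proof}
The $V^{s-2}$ product of the equation with $A(v+\mu_0p)$ is
\[
E_s'+b|v|_s^2-\mu_0|v|_{s-1}^2+\mu_0h_0|p|_s^2=(\cF,A(v+\mu_0p))_{s-2}.
\]
Use $\mu_0|v|_{s-1}^2\le\frac b2|v|_s^2$ and Young's inequality, and estimate $|w|_{s-2}$ from the equation.
\end{proof}

For solutions of \eqref{sys}, Lemma~\ref{lem:wave} applies with
\begin{equation}\label{cF}
\cF=2k(\Theta)(pw+v^2)-(h(\Theta)-h_0)Ap .
\end{equation}

In the rest of this section we work on $[0,T]$ under the hypotheses of Proposition~\ref{prop}. Constants may depend on $M$ and $\delta$, but not on $T$ or $\eta$. Put
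\[
\Lambda=\|\Theta\|_X+\|v\|_X+\|\Theta_t\|_{L^3}.
\]
The next lemma fixes $\eps$ and $\nu$.

\begin{lemma}\label{lem:low}
There are $\eps,\nu,\alpha>0$, depending only on $M$ and $\delta$, with $6\nu\le\nu_0$, such that $\cN(T)\le\eps$ implies
\begin{gather}
\delta/2\le a\le\alpha,\qquad \|p-p^\circ\|_{L^\infty}\lesssim\cN_1(T),\label{L1}\\
\|\Theta\|_X+\|p\|_X+\rho^{1/3}\|v\|_X\lesssim e^{-\nu t},\label{L2}\\
\int_0^T\rho^{-1/4}\Lambda^2\,dt\lesssim1,\qquad \|a_t\|_{L^3}\lesssim\Lambda,\qquad \|a-a_0\|_{L^3}\lesssim\rho^{2/3},\label{L3}\\
|p|_1+\|v\|\lesssim\eta\,e^{-6\nu t}.\label{L4}
\end{gather}
\end{lemma}

\begin{proof}
Let $\eps\le1$. The constants in this first paragraph do not depend on $\nu$. By \eqref{heat1}, $|\Theta^\circ|_2\lesssim e^{-\nu_0t}$. So $\Theta$ and $\Theta^\circ$ take values in a compact interval determined by $M$, on which $h\ge h_*>0$. At each point of $\Omega$,
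\[
b(p-p^\circ)_t+h(\Theta)(p-p^\circ)=\zeta-\big(h(\Theta)-h(\Theta^\circ)\big)p^\circ .
\]
Since $|p^\circ|\le M$, it follows that
\[
\|p(t)-p^\circ(t)\|_{L^\infty}\lesssim\cN_1(T)\int_0^te^{-h_*(t-t')/b}\rho(t')^{-1/3}\,dt'\lesssim\cN_1(T).
\]
Thus $a$ differs from $1-2k(\Theta^\circ)p^\circ$ by at most $C\eps$. By \eqref{nondeg} we can fix $\eps$ and $\alpha$ so that \eqref{L1} holds.

Put $\mu=b\lambda_1/(2\alpha)$ and
\[
\El=\frac12\intO av^2\,dx+\frac{h_0+\mu b}2|p|_1^2+\mu\intO avp\,dx .
\]
The last term is at most $\frac14\intO av^2\,dx+\frac{\mu b}2|p|_1^2$ in absolute value. Hence $\El$ is equivalent to $\|v\|^2+|p|_1^2$. Choose $\nu_1=\nu_1(\alpha)>0$ with $2\nu_1\El\le\frac b4|v|_1^2+\frac{\mu h_0}2|p|_1^2$, and fix
\[
\nu=\tfrac16\min\{\nu_0,\ \nu_1,\ h_*/b\}.
\]

We now have $\|\Theta\|_X\lesssim e^{-\nu t}$. Integrating the pointwise equations
\[
bp_t+hp=\zeta,\qquad b\nabla p_t+h\nabla p=\nabla\zeta-h'p\nabla\Theta
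\]
gives first $\|p\|_{L^\infty}\lesssim e^{-\nu t}$ and then $\|\nabla p\|_{L^3}\lesssim e^{-\nu t}$. Since $bv=\zeta-hp$, this proves \eqref{L2}.

By \eqref{heat2} and \eqref{heat3}, $\Theta_t^\circ$ is bounded in $L^2V^1\cap L^\infty L^2$. By \eqref{interp} it is then bounded in $L^2L^3\cap L^4L^3$. Since $\cN_2\le1$, $\Theta_t$ is bounded in $L^2L^3\cap L^3L^3$. The first bound in \eqref{L3} follows from \eqref{L2} and H\"older's inequality, because $t^{-1/4}\in L^3(0,1)$ and $\frac14+\frac23<1$. The second follows from $a_t=-2kv-2k'\Theta_tp$. For $t\le1$ we have $\int_0^t\Lambda\,dt'\lesssim t^{2/3}$, and together with \eqref{L1} this gives the third.

Finally, write the pressure equation as $aw+bAv+h_0Ap=f_0$, where $f_0=2kv^2-(h-h_0)Ap$. Testing with $v+\mu p$ yields
\[
\El'+b|v|_1^2-\mu\intO av^2\,dx+\mu h_0|p|_1^2=(f_0,v+\mu p)+\big(a_tv,\tfrac12v+\mu p\big).
\]
Here $\mu\intO av^2\,dx\le\frac b2|v|_1^2$, and \eqref{prod} gives $|f_0|_{-1}+|a_tv|_{-1}\lesssim\Lambda\El^{1/2}$. By Young's inequality,
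\[
\El'+2\nu_1\El\le C\Lambda^2\El .
\]
Now \eqref{L4} follows from \eqref{L3} and Gronwall's inequality.
\end{proof}

Condition \eqref{bounded} does not control $\|w(0)\|$. We therefore isolate the singular behavior of $w$ near $t=0$. Let $L=ba_0^{-1}A$ and
\[
\zeta^L=e^{-tL}\zeta(0),\qquad z=\partial_t\zeta^L,\qquad \tw=w-z/b .
\]
Then $a_0z+bA\zeta^L=0$ and $a_0z_t+bAz=0$.

\begin{lemma}\label{lem:layer}
There is $\beta=\beta(r)\in[\frac{11}{12},1)$ such that, for $t>0$,
\[
|\zeta^L|_1\lesssim1,\qquad \|z\|\lesssim t^{-1/2},\qquad \|z_t\|\lesssim t^{-3/2},\qquad \|z\|_{L^6}\lesssim\rho^{-\beta}.
\]
\end{lemma}

\begin{proof}
The operator $L$ is associated with the Dirichlet form $b\intO|\nabla u|^2\,dx$, with domain $H^1_0$, on $L^2(a_0\,dx)$. We have $\delta\le a_0\le\alpha$, and $|\zeta(0)|_1+\|\zeta(0)\|_{L^r}\lesssim1$ by \eqref{bounded}. The spectral theorem gives the first three bounds, and \eqref{stein} gives $\|z\|_{L^r}\lesssim t^{-1}$. Since $r>6$, we can write $\frac16=\frac\vartheta2+\frac{1-\vartheta}r$ with $\vartheta\in(0,1)$. Then $\|z\|_{L^6}\lesssim t^{-1+\vartheta/2}$, and we take $\beta=\max\{\frac{11}{12},1-\frac\vartheta2\}$.
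\end{proof}

\begin{lemma}\label{lem:high}
We have
\[
\sup_{[0,T]}\Big(|\Theta|_2+\|\Theta_t\|+|\zeta|_1+\rho^{1/2}|\zeta|_2\Big)+\|\Theta_t\|_{L^2V^1}\lesssim1 .
\]
\end{lemma}

\begin{proof}
Since $b\nabla(v^2)=2v\nabla\zeta-2v\nabla y$, the heat source splits as $\sigma v^2=Q_1+Q_2$, where
\[
Q_1=-\frac{2\sigma}bA^{-1}\nabla\cdot(v\nabla\zeta),\qquad Q_2=\frac{2\sigma}bA^{-1}\nabla\cdot(v\nabla y).
\]
We shall use the regularity of $Q_1$ in space and that of $Q_2$ in time. With $\tg=g-Q_2$,
\begin{equation}\label{shift}
m\Theta_t+\ell\Theta+\tg=Q_1,\qquad \tau\tg_t+\tg=\kappa A\Theta-Q_2-\tau\partial_tQ_2 .
\end{equation}
By Theorem~\ref{thm:local}(iii), $Q_1\in CV^2$ and $Q_2\in H^1(0,T;V^1)$, so Lemma~\ref{lem:heat} applies to \eqref{shift}. Put $\cE=\cE_2[\Theta,\tg]$ and
\[
\cH(t)=1+\sup_{[0,t]}\Big(\cE+\rho^{3/4}\intO a\tw^2\,dx\Big),\qquad
\Phi=\rho^{-1/4}\Lambda^2+\rho^{-\beta}(1+t)^{-3}.
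\]
By \eqref{L3}, $\int_0^T\Phi\,dt\lesssim1$. For regular data $\tw\in CL^2$, so $\cH$ is finite and its weighted term vanishes at $t=0$. Also $|Q_2(0)|_1\lesssim\|p_1\|_{L^6}\|\nabla y(0)\|_{L^3}\lesssim1$, and hence $\cH(0)\lesssim1$.

\emph{Step 1: estimates for $\zeta$.} By \eqref{L2} and \eqref{L4}, $\|v^2\|\lesssim\rho^{-1/3}$. The other terms of $\Gamma$ are bounded in $L^2$ by a multiple of
\[
\|\nabla\Theta\|_{L^6}\big(\|\nabla p\|_{L^3}+\|\nabla\Theta\|_{L^3}\big)+\|\Delta\Theta\|\lesssim|\Theta|_2 .
\]
Using \eqref{heat3} and $y_t=hv+h'\Theta_tp$, we obtain
\begin{equation}\label{H1}
\|\Gamma\|+\|\Theta_t\|+\|y_t\|\lesssim\rho^{-1/3}\cH^{1/2}.
\end{equation}
By \eqref{zeta}, the function $\xi=\zeta-\zeta^L$ solves
\[
a\xi_t+bA\xi=ay_t+b\Gamma-(a-a_0)z,\qquad \xi(0)=0 .
\]
Here $\|(a-a_0)z\|\le\|a-a_0\|_{L^3}\|z\|_{L^6}\lesssim\rho^{-1/3}$. Since $b\tw=\xi_t-y_t$, Lemma~\ref{lem:par} gives
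\[
|\xi(t)|_1^2+\int_0^t\|\tw\|^2\,dt'\lesssim\int_0^t\rho^{-2/3}\cH\,dt'\qquad\text{for all }t\le\min\{1,T\}.
\]
An inequality between integrals that holds on every initial interval remains true after inserting a nonnegative nonincreasing weight, by the layer-cake formula. Therefore
\begin{equation}\label{H2}
\int_0^{\min\{t,1\}}\rho^{-1/4}\|\tw\|^2\,dt'\lesssim\int_0^{\min\{t,1\}}\rho^{-11/12}\cH\,dt'\lesssim\int_0^t\Phi\cH\,dt' .
\end{equation}
We also have
\begin{equation}\label{H3}
|\zeta|_1\lesssim\cH^{1/2},\qquad |\zeta|_2\lesssim\|\tw\|+\|z\|+\|\Gamma\|\lesssim\rho^{-1/2}\cH^{1/2}.
\end{equation}
The first bound follows from the estimate of $\xi$ when $t\le1$, and from $\cN_1\le1$ when $t\ge1$. The second follows from the first identity in \eqref{zeta}.

\emph{Step 2: the temperature.} From $|A^{-1}\nabla\cdot F|_1\le\|F\|$, \eqref{L2} and \eqref{H3} we get
\begin{align*}
|Q_1|_2&\lesssim\|v\|_X|\zeta|_2\lesssim\rho^{-5/6}e^{-\nu t}\cH^{1/2},\\
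|Q_1|_1+|Q_2|_1&\lesssim\|v\|_{L^\infty}\big(|\zeta|_1+|y|_1\big)\lesssim\rho^{-1/3}e^{-\nu t}\cH^{1/2}.
\end{align*}
By \eqref{prod}, $|y_t|_1\lesssim\|v\|_X+|\Theta_t|_1$. Lemma~\ref{lem:layer} then gives
\[
|\partial_tQ_2|_1\lesssim\|w\|_{L^6}\|\nabla y\|_{L^3}+\|v\|_{L^\infty}|y_t|_1
\lesssim e^{-\nu t}\big(\rho^{-\beta}+|\tw|_1+\rho^{-1/3}|\Theta_t|_1\big).
\]
Apply \eqref{heatid} with $s=2$ to \eqref{shift}. We have $\tau|\tg|_1\lesssim\cE^{1/2}$ and $|\Theta_t|_1\lesssim|\Theta|_2+|\tg|_1+|Q_1|_1$. Hence, for some $c_1>0$,
\[
\cE'+2c_1|\Theta_t|_1^2\le C\big(|Q_1|_2+|\partial_tQ_2|_1\big)\cE^{1/2}+C\big(|Q_1|_1^2+|Q_2|_1^2\big).
\]
Insert the bounds above and use Young's inequality. Since $\rho^{-j}e^{-\nu t}\lesssim\Phi$ for $0\le j\le\beta$, we find for every $\eps'>0$
\begin{equation}\label{H4}
\cE'+c_1|\Theta_t|_1^2\le\eps'\rho^{3/4}|\tw|_1^2+C_{\eps'}\Phi\cH .
\end{equation}

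\emph{Step 3: the second time derivative.} By \eqref{weq}, for $t>0$,
\[
a\tw_t+bA\tw=\gamma\tw+\tilde f,\qquad \tilde f=f+b^{-1}\big(\gamma z-(a-a_0)z_t\big),
\]
and $\|\gamma\|_{L^3}\lesssim\Lambda$. The second line of \eqref{prod} gives
\[
|f|_{-1}\lesssim\|\Theta_t\|_{L^3}\|v^2\|+|v|_1+|\Theta_t|_1\|p\|_X\lesssim\rho^{-1/3}\Lambda+|\Theta_t|_1 .
\]
It also gives $|\gamma z|_{-1}\lesssim\rho^{-1/2}\Lambda$ and $|(a-a_0)z_t|_{-1}\lesssim\rho^{2/3}t^{-3/2}$. Because $\frac34+\frac43-3=-\frac{11}{12}$, it follows that
\[
\rho^{3/4}|\tilde f|_{-1}^2\lesssim\Phi+|\Theta_t|_1^2 .
\]
Testing the equation with $\tw$ yields
\[
\frac12\ddt\intO a\tw^2\,dx+b|\tw|_1^2=\intO\big(\gamma+\tfrac12a_t\big)\tw^2\,dx+(\tilde f,\tw)
\le\big(C\Lambda\|\tw\|+|\tilde f|_{-1}\big)|\tw|_1 .
\]
After Young's inequality and multiplication by $\rho^{3/4}$, this becomes
\begin{equation}\label{H5}
\ddt\Big(\rho^{3/4}\intO a\tw^2\,dx\Big)+b\rho^{3/4}|\tw|_1^2
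\le C_2\Big(\mathbf 1_{\{t<1\}}\rho^{-1/4}\|\tw\|^2+\Phi\cH+|\Theta_t|_1^2\Big).
\end{equation}

\emph{Step 4: conclusion.} Multiply \eqref{H5} by $c_2=c_1/(2C_2)$ and add \eqref{H4} with $\eps'=c_2b$. Integrating and using \eqref{H2}, we arrive at
\[
\cH(t)+\int_0^t|\Theta_t|_1^2\,dt'\lesssim1+\int_0^t\Phi\cH\,dt' .
\]
Gronwall's inequality bounds the left-hand side, and \eqref{H3} gives the bounds on $\zeta$. Then $|v|_1\lesssim|\zeta|_1+|y|_1\lesssim1$, so $\|v^2\|\lesssim1$. The bioheat equation and \eqref{heat3} now give $\|\Theta_t\|\lesssim1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
By \eqref{L4}, $\|\zeta\|\lesssim\eta e^{-6\nu t}$. Since $|\zeta|_1^2\le\|\zeta\|\,|\zeta|_2$, inequality \eqref{interp} and Lemma~\ref{lem:high} give
\[
\|\zeta\|_X\lesssim\|\zeta\|^{1/6}|\zeta|_1^{1/6}|\zeta|_2^{2/3}\lesssim\eta^{1/6}\rho^{-1/3}e^{-\nu t}.
\]
The difference $\theta$ solves the system of Lemma~\ref{lem:heat} with zero data, $F_1=\sigma v^2$ and $F_2=0$. By \eqref{L2} and \eqref{L4}, $\|F_1\|\lesssim\eta\rho^{-1/3}e^{-7\nu t}$. So \eqref{heat1} and \eqref{heat2} with $s=0$ yield
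\[
\|\theta\|\lesssim\eta e^{-6\nu t},\qquad \|\theta_t\|_{L^2V^{-1}}\lesssim\eta .
\]
By Lemma~\ref{lem:high} and the corresponding bounds for $\Theta^\circ$, the function $\theta$ is bounded in $L^\infty V^2$, and $\theta_t$ is bounded in $L^2V^1\cap L^\infty L^2$. Hence \eqref{interp} gives
\[
\|\theta\|_X\lesssim\eta^{1/4}e^{-\nu t},\qquad \|\theta_t\|_{L^2L^3}\lesssim\eta^{1/4},\qquad \|\theta_t\|_{L^4L^3}\lesssim1 .
\]
Finally, $\|\theta_t\|_{L^3L^3}\le\|\theta_t\|_{L^2L^3}^{1/3}\|\theta_t\|_{L^4L^3}^{2/3}\lesssim\eta^{1/12}$.
\end{proof}

\section{Global well-posedness and exponential decay}\label{sec:global}

\subsection{Proof of Theorem \ref{thm:local}}\label{sec:local}
From Section~\ref{sec:energy} we use only the linear Lemmas \ref{lem:heat} and \ref{lem:par}.

(i) Let $T\le1$. Consider the set of $v\in\MM(0,T)$ with $v(0)=p_1$ and $\|v\|_{\MM}\le R$. For such $v$, let $p=p_0+\int_0^tv\,dt'$ and let $\Theta$ solve the second line of \eqref{sys}. By \eqref{interp}, $\|u\|_{L^2X}\lesssim T^{1/4}\|u\|_{\MM}$ for every $u\in\MM(0,T)$. For two elements $v,\hat v$ of the set, \eqref{prod} and \eqref{heat1} therefore give
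\begin{equation}\label{lip}
\|p-\hat p\|_{L^\infty V^2}+\|\Theta-\hat\Theta\|_{L^\infty V^2}+\|v^2-\hat v^2\|_{L^1V^2\cap L^2V^1}\le C_RT^{1/4}\|v-\hat v\|_{\MM}.
\end{equation}
In the same way $|p-p_0|_2+|\Theta-\Theta^\circ|_2\le C_RT^{1/4}$. By \eqref{heat2} and \eqref{interp}, $\|\Theta^\circ-\Theta_0\|_{L^\infty}=O(T^{1/4})$. So $\frac12\min a_0\le a\le2\max a_0$ for small $T$.

Let $u=\mathcal Tv$ solve
\[
au_t+bAu=F:=2k(\Theta)v^2-h(\Theta)Ap,\qquad u(0)=p_1 .
\]
Then $\|F\|_{L^2L^2}=O(T^{1/4})$, and the equation for $u-\hat u$ has right-hand side $F-\hat F-(a-\hat a)\hat u_t$. By Lemma~\ref{lem:par} and \eqref{lip}, $\mathcal T$ is a contraction of the set into itself for every large $R$ and all correspondingly small $T$. This gives existence and, since $R$ is arbitrary, uniqueness.

The time $T$ depends only on a lower bound for $a_0$ and an upper bound for $|p_0|_2+|p_1|_1+\cE_2(0)^{1/2}$. For two different sets of data, the same estimates hold with the distance between the data added on the right. This gives Lipschitz dependence on $[0,T]$, and iteration completes (i).

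(ii) Apply Lemma~\ref{lem:par} to $v$, with $\gamma=2kv$ and $F=-hAp$. Since
\[
|p(t)|_2^2\le2|p(t_1)|_2^2+2(t-t_1)\|v\|_{\MM(t_1,t)}^2,
\]
Gronwall's inequality gives \eqref{cont}. Then $v^2\in L^1(I;V^2)$, so $\cE_2$ is bounded on $I$ by \eqref{heat1}. The uniform existence time in (i) extends the solution beyond $t_2$.

(iii) The function $Y=bAp+av$ satisfies, in $L^2$,
\begin{equation}\label{Y}
Y_t+\frac hbY=J,\qquad J=\frac hb\,av-2k'\Theta_tpv .
\end{equation}
By \eqref{prod}, $\|J\|_{H^1}\le C(|v|_1+|\Theta_t|_1|v|_2)\in L^1(0,T)$, where $C$ depends on $\sup(|p|_2+|\Theta|_2)$. Multiplication by $h(\Theta)$ is bounded on $H^1$, and $Y(0)\in H^1$. So \eqref{Y} can be solved in $H^1$, and uniqueness in $L^2$ shows that $Y\in CH^1$. Thus $Ap\in CH^1$ and $p\in CH^3$.

It follows that the functions in \eqref{weq} satisfy $\gamma\in L^2L^3$ and
\begin{equation}\label{fL2}
\|f\|\le C\Big(|v|_2+|\Theta_t|_1\big(|v|_1^2+\|p\|_{H^3}\big)\Big)\in L^2(0,T).
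\end{equation}
Let $W\in\MM(0,T)$ solve $aW_t+bAW=\gamma W+f$ with $W(0)=p_2$. We have
\[
(aW)_t+bAW=4kvW+f,\qquad (aw+bAv)_t=(2kv^2-hAp)_t=4kvw+f .
\]
Integrate both identities in time and use the definition of $p_2$. This shows that $U=v-p_1-\int_0^tW\,dt'$ solves
\[
aU_t+bAU=\int_0^t4kvU_t\,dt',\qquad U(0)=0 .
\]
The right-hand side has $L^2$ norm at most $C\|v\|_{L^2L^\infty}\|U\|_{\MM(0,t)}$. Lemma~\ref{lem:par} and Gronwall's inequality give $U=0$, that is, $w=W$. The remaining assertions are read off from \eqref{sys}, using elliptic regularity for $v$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Suppose first that the data are regular. Then $\zeta,\theta\in CV^2$, so $\cN$ is continuous and $\cN(0)=0$. Choose $\eta_0\le1$ so small that Proposition~\ref{prop} improves $\cN\le\eps$ to $\cN\le\eps/2$. By continuity, $\cN\le\eps/2$ on $[0,T^*)$. Hence \eqref{L1}, \eqref{L2} and $\cN_1\le C\eta^{1/6}$ hold there, and Theorem~\ref{thm:local}(ii) gives $T^*=\infty$.

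For general data, replace $(p_0,p_1)$ by $(e^{-A/n}p_0,e^{-A/n}p_1)$. These data are regular and converge in $V^2\times V^1$. The operator $e^{-A/n}$ is a contraction on $L^r$, $V^0$ and $V^1$. For large $n$ the new data therefore satisfy \eqref{bounded} and \eqref{nondeg} with $2M$ and $\delta/2$, and their value of $\eta$ is no larger. Take the threshold that belongs to $(2M,\delta/2)$. By Theorem~\ref{thm:local}(i), the bounds pass to the limit on compact subintervals of $[0,T^*)$. We obtain the two estimates of the theorem and, after halving $\nu$,
\begin{equation}\label{common}
a\ge1/R,\qquad \sup_te^{\nu t}\big(\|p\|_{L^\infty}+\|\Theta\|_{L^\infty}\big)+\|e^{\nu t}v\|_{L^2L^\infty}\le R,
\end{equation}
with $R=R(M,\delta)$. Again Theorem~\ref{thm:local}(ii) gives $T^*=\infty$. \qed

\subsection{Proof of Theorem \ref{thm:Hs}}
Fix $\nu\in(0,\nu_0]$ such that $4\nu E_s\le c_0D_s$, and put
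\[
S(T)=\sup_{[0,T]}e^{2\nu t}E_s+\int_0^Te^{2\nu t}D_s\,dt .
\]
Suppose that $S(T)\le\eps\le1$. Since $|v^2|_s\lesssim D_s$, estimate \eqref{heat1} gives $|\Theta|_s\lesssim(M+1)e^{-\nu t}$. Hence $\|k(\Theta)\|_{W^{1,r_0}}\le C_M$ and $\|h(\Theta)-h_0\|_{W^{1,r_0}}\le C_M|\Theta|_s$. By \eqref{prods}, the function \eqref{cF} satisfies
\begin{equation}\label{Fs}
|\cF|_{s-2}^2\le C_M\big(|p|_s|w|_{s-2}+|v|_s|v|_{s-2}+|\Theta|_s|p|_s\big)^2\le C_M\big(D_s+|\Theta|_s^2\big)E_s .
\end{equation}
Choose $\eps=\eps(M)$ so small that $a\ge1/2$ and that the term $D_sE_s$ is absorbed in Lemma~\ref{lem:wave}. Then
\[
E_s'+2\nu E_s+\tfrac12c_0D_s\le C_Me^{-2\nu t}E_s .
\]
The coefficient on the right may be large, but it is integrable. Gronwall's inequality gives $S(T)\le C_ME_s(0)$, which is at most $\eps/2$ if $\eta_1$ is small. By continuity this bound holds for all $T<T^*$. Since $V^s\hookrightarrow L^\infty$, we obtain \eqref{common} with $R=R(M)$, and so $T^*=\infty$. \qed

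\subsection{Proof of Theorem \ref{thm:decay}}
In both cases \eqref{common} holds on $[0,\infty)$.

\emph{Step 1: the rate $\omega_0$.} The function $P=e^{\omega_0t}p$ solves
\[
P_{tt}+BP_t+GP=e^{\omega_0t}\cF,\qquad B=bA-2\omega_0,\qquad G=(h_0-b\omega_0)A+\omega_0^2 .
\]
The operators $B$ and $G$ commute, and $B\ge0$, $G\ge\omega_0^2$ by the definition of $\omega_0$. Put
\[
E=|P_t|_1^2+(GP,AP)+\|P_t+BP\|^2+(GP,P),\qquad D=(BP_t,AP_t)\ge0 .
\]
Since $bAP=(P_t+BP)-P_t+2\omega_0P$, the energy $E$ is equivalent to $|P|_2^2+|P_t|_1^2$. Also $b|P_t|_2^2=D+2\omega_0|P_t|_1^2$. Differentiating $E$ gives
\[
\tfrac12E'+D+(GP,BP)=e^{\omega_0t}(\cF,AP_t+P_t+BP)\le Ce^{\omega_0t}\|\cF\|(D+E)^{1/2}.
\]
The pressure equation and \eqref{common} give $\|w\|\le C(|v|_2+|p|_2+\|v\|_{L^\infty}\|v\|)$. Therefore
\[
e^{\omega_0t}\|\cF\|\le Ce^{-\nu t}(D+E)^{1/2}+C\|v\|_{L^\infty}E^{1/2}.
\]
For $t\ge t_0=t_0(R,\nu)$ the terms containing $D$ can be absorbed, and we obtain
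\[
E'\le C\big(e^{-\nu t}+\|v\|_{L^\infty}+\|v\|_{L^\infty}^2\big)E .
\]
The coefficient is integrable by \eqref{common}, so $E(t)\le CE(t_0)$. Together with \eqref{cont} on $[0,t_0]$, this proves \eqref{decay}.

\emph{Step 2: the temperature and the higher norms.} In this step constants may depend on the data. Let $I_t=(t,t+1)$. By \eqref{cont} and \eqref{decay}, $\|v\|_{\MM(I_t)}\lesssim e^{-\omega_0t}$. Then \eqref{heat1} and \eqref{heat2} give
\[
\cE_2(t)^{1/2}+\|\Theta_t\|_{L^2(I_t;V^1)}\lesssim e^{-\omega_1t}.
\]
Now let the data be regular. In \eqref{Y} we have $\|J\|_{L^1(I_t;H^1)}\lesssim e^{-\omega_0t}$, and $\|h(\Theta)-h_0\|_X$ is integrable on $(0,\infty)$. Gronwall's inequality for $e^{h_0t/b}\|Y\|_{H^1}$ yields
\[
\|Y(t)\|_{H^1}\lesssim e^{-h_0t/b}+\int_0^te^{-h_0(t-t')/b}\|J\|_{H^1}\,dt'\lesssim(1+t)e^{-\omega_0t}.
\]
The same bound follows for $\|p\|_{H^3}$. By \eqref{fL2}, $\|f\|_{L^2(I_t;L^2)}\lesssim e^{-\omega_0t}$.

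The function $t'\mapsto(t'-t)w(t')$ vanishes at $t'=t$. It solves \eqref{weq} on $I_t$ with $f$ replaced by $(t'-t)f+aw$. Lemma~\ref{lem:par} therefore gives $|w(t+1)|_1\lesssim e^{-\omega_0t}$. On $[0,1]$, $|w|_1$ is bounded by Theorem~\ref{thm:local}(iii). The pressure equation now bounds $|v|_2$, and \eqref{decay3} follows.

\emph{Step 3: optimality.} Fix $j$ and take the data $(\eps\varphi_j,0,0,0)$. For small $\eps$ they satisfy the hypotheses of both existence theorems. The proof of Theorem~\ref{thm:Hs} with $s=2$ gives $S(\infty)=O(\eps^2)$. Hence $\sup_t|\Theta|_2=O(\eps^2)$ by \eqref{heat1}, and $\|\cF\|_{L^2L^2}=O(\eps^2)$ by \eqref{Fs}. Let $u_j$ solve
\[
u_j''+b\lambda_ju_j'+h_0\lambda_ju_j=0,\qquad u_j(0)=1,\quad u_j'(0)=0 .
\]
Lemma~\ref{lem:wave}, applied to $p-\eps u_j\varphi_j$, shows that $p(t)/\eps\to u_j(t)\varphi_j$ in $V^2$ as $\eps\to0$.

If \eqref{decay} holds with a rate $\omega$, then $|u_j(t)|\le Ce^{-\omega t}$. Neither characteristic root is zero, so both occur in $u_j$. Thus both have real part at most $-\omega$. For $j=1$ their sum is $-b\lambda_1$, so $\omega\le b\lambda_1/2$. As $j\to\infty$ one root tends to $-h_0/b$, so $\omega\le h_0/b$. \qed

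\section{Breakdown in finite time}\label{sec:breakdown}

Here $h$ and $k$ are positive constants. Thus $a_t=-2kv$, and every solution satisfies $p<1/(2k)$. The identities \eqref{zeta} become
\begin{equation}\label{iso}
(av)_t+A\zeta=0,\qquad a\zeta_t-b\Delta\zeta=ahv+2bkv^2\ge-\frac{a^2h^2}{8bk}.
\end{equation}

For $T<T^*$, the operator $a\partial_t-b\Delta$ obeys the comparison principle in $H^1L^2\cap L^2H^2$. Indeed, let $au_t-b\Delta u\ge0$, with $u\ge0$ on the parabolic boundary. Testing with the negative part $u_-$ gives $\ddt\intO au_-^2\,dx\le\intO a_tu_-^2\,dx$. Since $a_t\in L^2L^\infty$ and $\min a>0$, it follows that $u_-=0$.

\subsection{Proof of Theorem \ref{thm:break}(i)}
\emph{The data.} Fix $x_0\in\Omega$ and $\phi\in C_c^\infty(\R^d;[0,1])$ with $\phi=1$ near $0$. Put $\phi_j(x)=\phi(2^j(x-x_0))$. Plancherel's theorem gives $|(\phi_i,\phi_j)_{\dot H^{d/2}}|\lesssim2^{-d|i-j|}$. Hence
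\[
\chi_n=\frac1n\sum_{j=n+1}^{2n}\phi_j\qquad\text{satisfies}\qquad\|\chi_n\|_{H^{d/2}}^2\lesssim\frac1n .
\]
Moreover $0\le\chi_n\le1$, $\chi_n=1$ near $x_0$, and the supports shrink to $x_0$.

Put $Z=h/k$. Choose $\psi=\chi_n$ with $n$ so large that $\psi\in C_c^\infty(\Omega)$ and $Z\|A^{-1}\psi\|_{L^\infty}\le b^2/(8k)$. Then choose $\chi=\chi_{n'}$, $n'>n$, supported in the interior of $\{\psi=1\}$. For $\eps\in(0,1)$ let
\[
p_0=\frac{1-\eps}{2k}\chi,\qquad bp_1=Z\psi-hp_0 .
\]
These data are $O(n^{-1/2})$ in $H^{d/2}$, uniformly in $\eps$. They satisfy $0<a_0\le1$, $0\le bp_1\le Z\psi$ and $\zeta(0)=Z\psi$. From now on let $t<\min\{T^*,b/(8h)\}$, and put $C_1=h^2/(4bk)$.

\emph{A lower bound for $p$.} As long as $a\le2$, \eqref{iso} and comparison give $\zeta\ge-C_1t$. From $bp_t+hp=\zeta$ we then get $p\ge-C_1t^2/(2b)\ge-1/(512k)$. By continuity, $a\le2$ and $p\ge-1/(2k)$ on the whole time interval.

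\emph{No degeneracy away from $x_0$.} Let
\[
W=\int_0^t\zeta\,dt'=b(p-p_0)+h\int_0^tp\,dt' .
\]
Integrating the first identity in \eqref{iso} gives $av+AW=a_0p_1$. Therefore
\[
aW_t-b\Delta W=ahp+ba_0p_1\le\frac{ah}{2k}+Z\psi .
\]
By comparison, $W\le\frac ZbA^{-1}\psi+\frac{ht}{2k}$. Outside the support of $\chi$ this gives $bp\le\frac b{8k}+\frac{ht}k\le\frac b{4k}$, that is, $a\ge1/2$.

\emph{Degeneracy at $x_0$.} Put $C_2=C_1+2bZ\|\Delta\psi\|_{L^\infty}$, which does not depend on $\eps$. Since $\Delta\psi=0$ on the support of $\chi$, the function $u=\zeta-Z\psi+C_2t$ satisfies
\[
au_t-b\Delta u\ge a(C_2-C_1)+bZ\Delta\psi\ge0 .
\]
Hence $u\ge0$. For almost every $t\le h/(4kC_2)$ in our interval it follows that
\[
bp_t(t,x_0)\ge Z-C_2t-\frac h{2k}\ge\frac h{4k}.
\]
Choose $\eps$ so small that $t_1=2b\eps/h$ is less than both $b/(8h)$ and $h/(4kC_2)$. If $T^*>t_1$, then
\[
p(t_1,x_0)\ge\frac{1-\eps}{2k}+\frac{ht_1}{4bk}=\frac1{2k},
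\]
which contradicts $a>0$. Thus $T^*\le t_1$. \qed

\subsection{Proof of Theorem \ref{thm:break}(ii)}
We use Kaplan's eigenfunction method \cite{Ka}. Suppose that $T^*>1$. Test $(p-kp^2)_{tt}+bAp_t+hAp=0$ with $\varphi_1$ and integrate twice in time. This gives
\[
N=\intO(p-kp^2)(1,x)\,\varphi_1(x)\,dx+\lambda_1\int_0^1\big(b+h(1-t)\big)\intO p\,\varphi_1\,dx\,dt .
\]
Since $p-kp^2\le1/(4k)$ and $p<1/(2k)$, the right-hand side is bounded above independently of $N$. This is impossible for large $N$. \qed

\end{document}
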